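# Sandwich classification for odd unitary groups beyond quasi-finite rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bak and Preusser classified the E-normal subgroups of the unitary group of $\mathbb H^n\perp R$, $n\ge3$, for semilocal and quasi-finite rings $R$. We prove this classification and the standard commutator formula for $\mathbb H^n\perp V_0$, where $V_0$ is an arbitrary odd quadratic module. The admissible rings include all PI rings, exchange rings and Banach algebras, all Noetherian algebras over infinite fields, and integral group rings of polycyclic-by-finite groups. We do not assume that 2 is invertible.

## 1. Introduction

Let $U$ be Petrov's odd unitary group [Pe] of $V=\mathbb H^n\perp V_0$ over a ring $R$, where $\mathbb H$ is a hyperbolic plane. Let $E$ be its elementary subgroup. A subgroup of $U$ is *E-normal* if $E$ normalizes it. The best previous classifications of E-normal subgroups that I know of are the following.

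* Bak and Preusser [BP]: $n\ge3$, $V_0=R$, and $R$ semilocal or quasi-finite. They state that they expect an extension to all of Petrov's groups.
* Preusser [P1]: $n\ge3$, $V_0$ arbitrary, and $R$ commutative.
* Voronetsky [Vo]: $n\ge4$, $V$ nondegenerate with quasi-finite endomorphism ring, and a bound on the number of generators of $\operatorname{End}V_0$. He also treats subgroups of $\operatorname{GL}(V)$.
* Yu, Li and Liu [YLL], under a $\Lambda$-stable rank condition.
* Danilevich [D]: semiregular odd orthogonal groups over commutative rings, already in Witt index 2.

For $\operatorname{GL}_m$, the classification is also known over weakly Noetherian algebras over infinite fields [G1], Banach algebras [Va] and exchange rings [P2]. Golubchik and Mikhalev studied classical unitary groups and groups of Lie type over PI rings [GM, G2]. To my knowledge these works do not treat odd form parameters.

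**Theorem.** *Consider rings of the following types, with an arbitrary involution.*

1. *PI rings, that is, rings satisfying a monic polynomial identity.*
2. *Rings integral over their centre.*
3. *Exchange rings.*
4. *Real or complex Banach algebras.*
5. *Noetherian rings $R$ such that $R/\mathfrak nR$ is PI for every maximal ideal $\mathfrak n$ of finite index in the centre.*
6. *Integral group rings of polycyclic-by-finite groups.*

*Let $R$ be a directed union of invariant subrings containing the symmetry $\lambda$, each of which has one of these types modulo an invariant ideal contained in its Jacobson radical. Let $n\ge3$ and let $V_0$ be arbitrary. Then a subgroup $H\le U$ is E-normal if and only if*
$$E(I,\Omega)\le H\le CU(I,\Omega)$$
*for some odd form ideal $(I,\Omega)$. This odd form ideal is unique, and $[H,E]=E(I,\Omega)$. Moreover, $E$ is independent of the choice of the $n$ hyperbolic pairs, and so is normal in $U$.*

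Semilocal rings are exchange rings modulo their radicals. Quasi-finite rings are directed unions of rings of type 2. So the theorem contains the main theorems of [BP] and [P1]. It goes beyond them in two ways.

* Over noncommutative rings and for all $n\ge3$, the module $V_0$ may be degenerate, non-projective and infinitely generated. This gives the extension expected in [BP].
* The class of rings is larger even for $V_0=0$ or $V_0=R$. For example, type 5 contains every Noetherian algebra over an infinite field, as well as the Weyl algebras over $\mathbb Z$.

The proof reduces the theorem to two weak properties (§4), which satisfy a noncommutative local–global principle (§5). Several ingredients come from the linear case. Doubling is due to Stein. Decomposing transvections goes back to Suslin and Kopeiko. Ore relations and polynomial parameters are ideas of Golubchik. The use of idempotents follows [P2], and §4 is modelled on the reduction for $\operatorname{GL}_m$ in [Pk].

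## 2. Preliminaries

We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Rings are unital, possibly zero. Each carries an *involution*: an anti-automorphism $x\mapsto\bar x$ together with a unit $\lambda$ such that $\bar\lambda=\lambda^{-1}$ and $\bar{\bar x}=\lambda x\lambda^{-1}$. The inverse map is written $x\mapsto\underline x$. A subset is *invariant* if the involution maps it onto itself.

Let $Z$ be the centre of $R$ and $Z_0$ its fixed subring. Each $z\in Z$ is a root of $X^2-(z+\bar z)X+z\bar z\in Z_0[X]$.

The definitions below are those of [Pe, P1], in the sign conventions of [BP]. The groups of [BP] are the case $V_0=R$, $B(x,y)=\bar x\mu y$.

### Spaces

Let $V_0$ be a right $R$-module with a biadditive form $B$ satisfying $B(vx,wy)=\bar xB(v,w)y$ and $B(v,w)=\overline{B(w,v)}\lambda$. Its Heisenberg group $\mathfrak H(V_0)=V_0\times R$ has operations
$$(v,a)\dotplus(w,b)=(v+w,\,a+b-B(v,w)),\qquad (v,a)\circ x=(vx,\bar xax).$$
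Put $\langle z\rangle=(0,z-\bar z\lambda)$. An *odd form parameter* is a $\circ$-stable subgroup $\Delta$ that contains all $\langle z\rangle$ and whose elements satisfy $B(v,v)+a+\bar a\lambda=0$.

Fix $n\ge3$. The associated *space* is $V=\bigoplus_{1\le|i|\le n}e_iR\oplus V_0$. Here $B(e_i,e_{-i})=1$ and $B(e_{-i},e_i)=\lambda$ for $i>0$, and each $e_i$ is orthogonal to $V_0$ and to all $e_j$ with $j\ne-i$. Write $v_i$ for the $e_i$-coordinate of $v$, and put $g_{ij}=(ge_j)_i$ and $v^*=B(v,\cdot)$. Let $f_j=e_{-j}\lambda$ for $j>0$ and $f_j=e_{-j}$ for $j<0$, so that $f_j^*v=v_j$.

Let $\mathcal L\le\mathfrak H(V)$ be generated by $\Delta$ and all $(e_ix,0)$. With the indices in a fixed order, each element of $\mathcal L$ has a unique *normal form* $\sum_i(e_ix_i,0)\dotplus\delta$ with $\delta\in\Delta$. For $\xi=(v,a)\in\mathcal L$,
$$[\xi,(w,b)]=\langle B(w,v)\rangle,\qquad \xi\circ(x+y)=\xi\circ x\dotplus\xi\circ y\dotplus\langle\bar yax\rangle.\tag{1}$$
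We write $\xi\perp u$ if $B(u,v)=0$. A vector $u$ is *singular* if $(u,0)\in\mathcal L$. For $(v,a)\in\Delta$ and $k>0$,
$$(v,a)=(-e_k,0)\dotplus(e_k+v+e_{-k}a,0)\dotplus(-e_{-k}a,0).\tag{2}$$

Isometries act on $\mathfrak H(V)$ by $g(v,a)=(gv,a)$. The group $U=U(V)$ consists of the bijective isometries with $g\eta\in\eta\dotplus\mathcal L$ for all $\eta\in\mathfrak H(V)$.

Let $V^{ev}$ be the projection of $\mathcal L$ to $V$. Call $V$ *even* if $V=V^{ev}$. In that case $U$ is the group of isometries preserving $\mathcal L$.

### Transvections

For singular $u$ and $\xi=(v,a)\in\mathcal L$ with $\xi\perp u$, put
$$T_u(\xi)=1+vu^*-u\lambda^{-1}v^*+u\lambda^{-1}au^*\in U,$$
and let $X_u$ be the group of all $T_u(\xi)$. The following identities are checked by expanding. In (4) and (5), $w$ is singular and orthogonal to $u$, and in (5) also to $v$.
$$T_u(\xi)T_u(\eta)=T_u(\xi\dotplus\eta),\quad T_{ux}(\xi)=T_u(\xi\circ\bar x),\quad{}^gT_u(\xi)=T_{gu}(g\xi),\tag{3}$$
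$$T_u(wx,0)=T_w(-u\lambda^{-1}\bar x,0),\qquad T_u(ux,0)=T_u\langle\lambda x\rangle,\tag{4}$$
$$T_{u+w}(v,a)=T_u(v,a)\,T_w(v,a)\,T_u(w\lambda^{-1}a,0).\tag{5}$$
For any $\eta=(w,b)\in\mathfrak H(V)$, with $c=B(u,w)$,
$$T_u(\xi)\eta=\eta\dotplus\xi\circ c\dotplus\bigl(u\lambda^{-1}(ac-B(v,w)),0\bigr)\dotplus\langle B(w,v)c\rangle.\tag{6}$$

The group $E=E(V)$ is generated by the $X_{e_i}$. By the normal form and (4), it is also generated by the *root elements*
$$t_{ij}(x)=T_{f_j}(e_ix,0)\quad(i\ne\pm j),\qquad t_j(\delta)=T_{f_j}(\delta)\quad(\delta\in\Delta).$$
By (2), the elements $T_{e_i}(w,0)$ with $w$ singular form a third generating set.

Write $x^\flat$ for an element $\pm\lambda^rx\lambda^s$, with sign and exponents depending only on the indices. For distinct $|i|,|j|,|k|$ and $\delta=(v,a)$, identities (3)–(5) give the usual relations:

* (R1) $t_{ij}(x)=t_{-j,-i}(\bar x^\flat)$.
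* (R2) $[t_{ij}(x),t_{jk}(y)]=t_{ik}(xy)$ and $[t_{ij}(x),t_k(\delta)]=1$.
* (R3) ${}^{t_{jk}(-x)}t_j(\delta)=t_j(\delta)\,t_k(\delta\circ x)\,t_{-k,j}((\bar xa)^\flat)$.
* (R4) $[t_i(v,a),t_j(w,b)]=t_{-i,j}(B(v,w)^\flat)$.
* (R5) $[t_{ij}(x),t_{-i,j}(1)]=t_j\langle B(e_{-i},e_i)x\rangle$.

A *frame* is a family $(e_i')$ of singular vectors with the same products as $(e_i)$. Taking its orthogonal complement presents $V$ as a space in a second way. We denote the resulting elementary group by $E'$. Every $U$-conjugate of $E$ has this form.

### Levels

Let $I$ be an invariant ideal. Let $\Omega_{\min}$ be generated by $\Delta\circ I$ and all $\langle z\rangle$ with $z\in I$, and let
$$\Omega_{\max}=\{(v,a)\in\Delta: a\in I,\ B(V^{ev},v)\subseteq I\}.$$
An *odd form ideal* is a pair $(I,\Omega)$, where $\Omega$ is a $\circ$-stable subgroup between these two. The group $E(I,\Omega)$ is the normal closure in $E$ of all $t_{ij}(I)$ and $t_j(\Omega)$.

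Let $\Omega^*\le\mathcal L$ consist of the normal forms with all $x_i\in I$ and $\delta\in\Omega$. The groups $\Omega^*_{\min}$ and $\Omega^*_{\max}$ are given by the formulas above with $\mathcal L$ in place of $\Delta$, so they are $U$-stable. The groups $\Omega^*$ are exactly the $\circ$-stable subgroups between them. By (1), $[\mathcal L,\Omega^*_{\max}]\le\Omega^*_{\min}$. Define
$$U(I,\Omega)=\{g\in U: g\eta\in\eta\dotplus\Omega^*\text{ for all }\eta\in\mathcal L\},$$
$$CU(I,\Omega)=\{g\in N_U(U(I,\Omega)):[g,E]\le U(I,\Omega)\}.$$
Every conjugate of $U(I,\Omega)$ has the form $U(I,\Omega')$. The normal subgroup $U(I):=U(I,\Omega_{\max})$ consists of the $g$ with $B(v,gw-w)\in I$ for all $v,w\in V^{ev}$.

The quotient $V/VI$, with the image of $\Delta$, is a space over $R/I$. Reduction maps $E$ onto $E(V/VI)$, and $U(I)$ is the preimage of the subgroup $U(0)$ of $U(V/VI)$.

**Lemma 1.**

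(a) *If $H$ is E-normal, then $I=\{x:t_{ij}(x)\in H\}$ and $\Omega=\{\delta:t_j(\delta)\in H\}$ do not depend on the indices. They form an odd form ideal, the* level *of $H$.*

(b) *$[E(I,\Omega),E]=E(I,\Omega)$. Hence $E$ is perfect, and an E-normal $H$ has the same level as $[H,E]$.*

(c) *Transvections act trivially on $\Omega^*_{\max}/\Omega^*_{\min}$ and normalize $U(I,\Omega)$. This group has level $(I,\Omega)$.*

*Proof.* (a) The assertions about $I$ follow from (R1) and (R2). Suppose $t_j(v,a)\in H$. By (R4), $B(V^{ev},v)\subseteq I$. By (R3), $t_k(v,a)t_{-k,j}(a^\flat)\in H$, and taking the commutator with $t_{ji}(1)$ gives $a\in I$. Now (R3) shows that $\Omega$ is $\circ$-stable and independent of $j$. Finally, (R3) and (R5) give $\Omega_{\min}\le\Omega$.

(b) This follows from (R2) and (R3).

(c) The first sentence follows from (6). For $\xi\in\Omega^*_{\max}$ and $\eta=(w,b)\in\mathcal L$, formula (6) also gives
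$$T_u(\xi)\eta\equiv\eta\dotplus\xi\circ B(u,w)\pmod{\Omega^*_{\min}}.\tag{7}$$
Clearly $t_{12}(x)\in U(I)$ forces $x\in I$. The level is now read off from (a) and (7). ∎

**Until §7, all spaces are even.**

## 3. Lemmas over an arbitrary ring

**Lemma 2.**

(a) *The orbit $Ee_1$ contains all $e_i$, all $e_j+e_ix$ with $i\ne\pm j$, and all $e_1+v+e_{-1}a$ with $(v,a)\in\Delta$. It spans $V$.*

(b) *The vectors $\gamma f_2$, where $\gamma\in E$ fixes $e_1$, span $e_1^\perp$.*

(c) *The $\mathbb Z$-span of $E$ in $\operatorname{End}V$ contains $wf_3^*$ for every $w\in V$.*

*Proof.* For (a), apply root elements, noting that $t_{ji}(-1)t_{ij}(1)e_j=e_i$. For (b), use $t_{i,-2}(1)$ with $i\ne\pm2,-1$, then $t_{23}(1)$ and $t_2(\delta)$. Part (c) follows from (a) and $(t_{12}(1)-1)(t_{23}(x)-1)=e_1xf_3^*$. ∎

Call $h\in U$ *scalar* if it acts on $V/V^\perp$ as multiplication by a central unit. Scalars are central modulo $U(0)$, which is the kernel of the action on $V/V^\perp$.

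**Lemma 3.** *An element $h\in U$ is scalar in each of these cases:*

(a) *$({}^\gamma h)_{21}=0$ for all $\gamma\in E$;*

(b) *$[h,\gamma]$ is scalar for all $\gamma$ in a generating set of $E$.*

*Proof.* We work modulo $V^\perp$.

(a) By Lemma 2(b), applied to the $E$-conjugates of $h$, we have $hw\in wR$ for every $w\in Ee_1$. Write $he_i=e_ic_i$. Taking $w=e_j+e_ix$ gives $c_ix=xc_j$. So all $c_i$ equal one central element $c$, and $\bar cc=B(he_1,he_{-1})=1$. From $B(hf_1,hw)=w_1$ we get $(hw)_1=w_1c$. Hence $hw=wc$ also for $w=e_1+v+e_{-1}a$, and therefore for all $w$.

(b) Modulo $U(0)$, the map $\gamma\mapsto[h,\gamma]$ is a homomorphism from the perfect group $E$ to an abelian group. So $h$ commutes with $E$ on $V/V^\perp$, and hence with every $wf_3^*$. Evaluating at $e_3$ gives $hw=wh_{33}$. Linearity makes $h_{33}$ central, and it is a unit as in (a). ∎

### A substitute for localization

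An *Ore set* will mean an invariant multiplicative set $S\ni1$ such that $bS\cap sR\ne\emptyset$ for all $b\in R$ and $s\in S$. Applying the involution gives the left Ore condition as well. Finitely many $b$ can be treated with one element of $S$.

The sets $pRq$ with $p,q\in S$ form a filter base. A statement holds for *small* $r$ if it holds on one of these sets. By the Ore conditions, a statement true for small $r$ remains true for small $r$ after substituting $\bar r$ or $brb'$ for $r$, where $b,b'$ are fixed.

Let $\Gamma\le U$ and let $u$ be singular. An element $\xi\in\mathcal L$ with $\xi\perp u$ is *good for $u$* if $T_u(\xi\circ r)\in\Gamma$ for small $r$. We say that $\Gamma$ is *open at $u$* if all such $\xi$ are good. From (3) and (4) we get:

* The good elements form a $\circ$-stable subgroup.
* If $\xi\perp u$ and $\xi\circ p$ is good for some $p\in S$, then $\xi$ is good.
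* (Symmetry.) For orthogonal singular $u,w$, the element $(w,0)$ is good for $u$ if and only if $(u,0)$ is good for $w$.

**Lemma 4.** *Suppose $\Gamma$ is open at every $e_i$. Then $\Gamma$ is open at a singular vector $u$ in each of these cases:*

(a) *$u\perp e_k,e_{-k}$ for some $k$;*

(b) *$u_j\in S$ for some $j$.*

*Proof.* (a) Take $k>0$. The elements $(e_{\pm k}x,0)$ are good by symmetry. So it suffices to treat $\xi\perp u,e_k,e_{-k}$. Choose $s\in S$ such that $\eta=\xi\circ s=(v,a)$ satisfies $T_{e_{-k}}(\eta)\in\Gamma$. The element $g=T_{e_k}(ux,0)$ fixes $v$ and sends $e_{-k}$ to $e_{-k}+ux$. By (3) and (5),
$${}^gT_{e_{-k}}(\eta)=T_{e_{-k}}(\eta)\,T_u(\eta\circ\bar x)\,T_{e_{-k}}(ux\lambda^{-1}a,0).$$
For small $x$, both $g$ and the last factor lie in $\Gamma$. Hence $\eta$ is good, and so is $\xi$.

(b) Put $f=f_j$, so that $B(u,f)R=\bar u_jR$ with $\bar u_j\in S$. Choose distinct positive $k,l\ne|j|$. Call a singular vector *special* if it is orthogonal to both $e_{\pm k}$ or to both $e_{\pm l}$. By (a) and symmetry, $(w,0)$ is good for $u$ whenever $w\perp u$ is special.

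First let $\xi\perp u,f$. By the normal form and (2), we can write $\xi=(fc,0)\dotplus\sum_m(w_m,0)$ with special vectors $w_m\perp e_{\pm j}$. Choose $p\in S$ and $y_m\in R$ with $B(u,w_m)p=B(u,f)y_m$. Then
$$\xi\circ p=(fc',0)\dotplus\sum_m(w_mp-fy_m,0),\qquad c'=cp+\sum_m y_m.$$
Each $w_mp-fy_m$ is orthogonal to $u$, and therefore so is $fc'$. All these vectors are special. Thus $\xi$ is good.

Next choose $p\in S$ and $y_\pm\in R$ such that the special vectors $w_\pm=e_{\pm k}p-fy_\pm$ are orthogonal to $u$. Fix $s\in S$ with $T_u(w_+s,0)\in\Gamma$. By (1),
$$[T_u(w_-r,0),T_u(w_+s,0)]=T_u\langle\bar s\bar ppr\rangle.$$
Since $\bar s\bar pp\in S$, we get $T_u\langle z\rangle\in\Gamma$ for small $z$. By (4), $(u,0)$ is good.

Finally, let $\xi=(v,a)\perp u$ be arbitrary. Choose $p\in S$ and $y$ with $v_jp=u_jy$. Then $\xi\circ p\dotplus(-uy,0)$ is orthogonal to $u$ and $f$, so it is good. Hence $\xi$ is good. ∎

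Taking $S=\{1\}$ and $\Gamma=E$ in (a) gives
$$X_u\le E\quad\text{if $u$ is singular and }u\perp e_k,e_{-k}\text{ for some }k.\tag{8}$$

### Extraction

**Lemma 5.** *Let $H$ be E-normal of level $(I,\Omega)$, and let $h\in H$.*

(a) *If $\varepsilon$ is an idempotent with $h_{11}\varepsilon=\varepsilon$, then $\varepsilon Rh_{j1}\varepsilon\subseteq I$ for all $j\ne\pm1$.*

(b) *If $ph_{21},ph_{31}\in Rh_{11}$, then $\underline p\,p\,h_{21}\in I$.*

*Proof.* (a) Write $he_1\varepsilon=e_1\varepsilon+v+e_{-1}b$ with $v\perp e_{\pm1}$. This vector is singular, so $(v,\bar\varepsilon b)\in\mathcal L$. Put $z=(1-\bar\varepsilon)b$ and
$$\xi=(v,\bar\varepsilon b)\dotplus\langle z\rangle=(v,b-\bar z\lambda).$$
Since $\bar z\lambda\varepsilon=0$, the element $\gamma=T_{f_1}(\xi)\in E$ satisfies $\gamma e_1\varepsilon=he_1\varepsilon$.

Let $X=X_{e_1\varepsilon}$, a subgroup of $E$ by (8). Let $Y$ be its image in $HE/H$, and let $N\le E$ consist of the elements whose images normalize $Y$. Since ${}^\gamma X={}^hX$, we have $\gamma\in N$. Also, $N$ contains every element of $E$ fixing $e_1$.

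If $g$ fixes $f_1$, then $[g,T_{f_1}(\xi)]=T_{f_1}(g\xi\mathbin{\dot-}\xi)$, whose vector part is $(g-1)v$. Choose $k\ne\pm1,\pm j$ and put $c=v_j=h_{j1}\varepsilon$. Apply this commutator operation to $\gamma$ with $g=t_{kj}(1)$, and then with $g=t_{-j,k}(1)$. The vector part becomes $e_{-j}c$. One more application, with $g=t_{k,-j}(1)$, gives exactly $t_{k1}(c)$. So $t_{k1}(c)\in N$.

By (4), $t_{1j}(\varepsilon)$ and $t_{1k}(\varepsilon x)$ lie in $X$. Hence $t_{kj}(c)=[t_{k1}(c),t_{1j}(\varepsilon)]$ maps into $Y$. Then $t_{1j}(\varepsilon xc)=[t_{1k}(\varepsilon x),t_{kj}(c)]$ maps into $[Y,Y]$. But $[X,X]$ consists of elements $T_{e_1\varepsilon}(0,a)$, and these commute with $t_{jk}(1)$. Therefore $t_{1k}(\varepsilon xc)\in H$.

(b) Write $ph_{21}=yh_{11}$ and $ph_{31}=y'h_{11}$. The singular vectors
$$w=f_2\underline p-f_1\underline y,\qquad w'=f_3\underline p-f_1\underline{y'}$$
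are orthogonal to each other and to $he_1$. So $\gamma=T_w(w',0)$ fixes $he_1$, and $\gamma\in E$ by (8). The element $g=\gamma^{-1}h^{-1}\gamma h\in H$ satisfies
$$ge_1=\gamma^{-1}e_1=e_1+w'y-w\lambda^{-1}y'.$$
Thus $g_{11}=1$ and $g_{-3,1}=\lambda\underline p\,y$. By (a), $\underline p\,y\in I$. Multiply on the right by $h_{11}$. ∎

## 4. Reduction to two weak properties

The *double* of $R$ along an invariant ideal $I$ is $\hat R=\{(x,y)\in R\times R:x-y\in I\}$. Call a class of rings *admissible* if it is closed under doubles and under quotients by invariant ideals, and every even space over each of its members satisfies:

* **(P1)** For every frame, $E'$ normalizes $E$.
* **(P2)** Every E-normal subgroup whose level has $I=0$ consists of scalars.

A ring is *standard* if it belongs to some admissible class. The standard rings themselves form an admissible class.

**Proposition 6.** *Over a standard ring, $E'=E$ for every frame, and $[H,E]=E(I,\Omega)$ for every E-normal subgroup $H$ of level $(I,\Omega)$.*

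*Proof.* **Step 1: $[[U(I,\Omega),E],E]\le E(I,\Omega)$.**

Let $\hat\Delta$ consist of the pairs in $\Delta\times\Delta$ that are congruent modulo $\Omega$. By (1) it is stable under $\circ\hat R$. Its projection to $V_0\times V_0$ is an $\hat R$-module on which the componentwise form takes values in $\hat R$. This defines an even space $\hat V\subseteq V\times V$ over $\hat R$, containing the diagonal. Its group $\hat{\mathcal L}$ consists of the pairs in $\mathcal L\times\mathcal L$ that are congruent modulo $\Omega^*$.

Hence $(g,1)\in U(\hat V)$ for $g\in U(I,\Omega)$. Looking at root elements, $E(\hat V)$ contains the diagonal copy of $E$ and consists of pairs $(x,y)\in E\times E$ with $xy^{-1}\in E(I,\Omega)$.

By (P1) for $\hat V$, the element $([g,x],1)=[(g,1),(x,x)]$ normalizes $E(\hat V)$ for all $x\in E$. So for $d\in[U(I,\Omega),E]$ and $y\in E$ we have $([d,y],1)\in E(\hat V)$. Thus $[d,y]\in E(I,\Omega)$.

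**Step 2: the group $H'=[H,E]\,U(I,\Omega)$ has level $(I,\Omega)$.**

Let $G$ be the normal closure of $E$ in $U$. It contains $H_1=[H,E]$. It normalizes $E$ by (P1), and $U(I,\Omega)$ by Lemma 1(c). So $H'$ is an E-normal subgroup. Using $[hg,x]={}^h[g,x]\,[h,x]$ twice, and then Step 1, we obtain
$$[[H',E],E]\le H_1\,[[U(I,\Omega),E],E]=H_1.$$
The claim follows from Lemma 1(b).

**Step 3: $H'\cap U(I)=U(I,\Omega)$.**

Put $K=U(I)\cap G\,U(I,\Omega)$ and $Q=\Omega^*_{\max}/\Omega^*$. The subgroup $Q$ is central in $\mathcal L/\Omega^*$, and both $K$ and $E$ act trivially on $Q$.

For $g\in K$ and $\eta=(w,b)\in\mathcal L$, the class of $g\eta\mathbin{\dot-}\eta$ in $Q$ depends only on $w$. Call it $\phi_g(w)$. Then $\phi_g:V\to Q$ is additive, and for $\gamma\in E$,
$$\phi_g(wx)=\phi_g(w)\circ x,\qquad\phi_{gg'}=\phi_g+\phi_{g'},\qquad\phi_{{}^\gamma g}=\phi_g\gamma^{-1}.$$
Moreover, $\phi_g=0$ exactly when $g\in U(I,\Omega)$.

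Let $g\in H'\cap U(I)$ and $w\in V$. Represent $\phi_g(w)$ by $\delta\in\Omega_{\max}$. By Lemma 2(c), the composite $\phi_g\,(wf_3^*)$ equals $\phi_{g'}$ for some $g'\in H'\cap U(I)$. By (7), it also equals $\phi_{t_3(\delta)}$. Hence $t_3(\delta)\in H'$, and $\delta\in\Omega$ by Step 2. So $\phi_g=0$.

**Step 4: $[[H,E],E]\le U(I,\Omega)$.**

Suppose $h\in H'$ and $t_{12}(x)$ have the same image in $U(V/VI)$. Then $g=h^{-1}t_{12}(x)\in K$. For $g'=[[g,t_{23}(1)],t_{21}(1)]$ we have
$$\phi_{g'}=\phi_g\,(1-t_{23}(-1))(1-t_{21}(-1))=0,$$
because the product of the last two operators is zero. So $g'\in H'$. On the other hand, $g'\equiv t_{23}(-x)$ modulo $H'$. Hence $x\in I$.

Thus (P2) applies to the image of $H'$ in $U(V/VI)$, and gives $[H',E]\le U(I)$. Now use Step 3.

**Step 5: $E'=E$.**

By (P1) with the two frames interchanged, $E'$ is E-normal. Let $(I,\Omega)$ be its level. By Step 4 and two applications of Lemma 3(b), its image in $U(V/VI)$ consists of scalars. Since $E'$ is perfect, $E'\le U(I)$. Since $E'$ contains $T_{e_1'}(e_2',0)$, this forces $I=R$, and so $\Omega=\Delta$. Thus $E\le E'$, and equality follows by symmetry. In particular, $E$ is normal in $U$.

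**Step 6: conclusion.**

Step 5 applies to $\hat V$ too. So in Step 1 we have $([g,x],1)\in E(\hat V)$, that is, $[U(I,\Omega),E]\le E(I,\Omega)$. As $E$ is normal and perfect, the three subgroups lemma gives $[H,E]=[[H,E],E]$. By Step 4 this group lies in $U(I,\Omega)$. Taking the commutator with $E$ once more shows that it lies in $E(I,\Omega)$. The reverse inclusion follows from Lemma 1(b). ∎

We will verify (P1) and (P2) as follows.

**Test for (P1).** For $h\in U$, an index $i$ and a singular $w\perp e_i$, call the additive group
$$D=\{r\in R:{}^hT_{e_i}(wr,0)\in E\}$$
a *test group* of $h$. If all test groups of $h$ equal $R$, then ${}^hE\le E$. If $E$ is open at $he_i$, then $D\supseteq pRq$ for some $p,q\in S$.

**Test for (P2).** Let $\Sigma$ be the set of $E$-conjugates of the generators $T_{e_i}(w,0)$. By Lemma 3, an E-normal $H$ consists of scalars if $[g,\gamma]_{21}=0$ for all $g\in H$ and $\gamma\in\Sigma$.

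Each $\gamma\in\Sigma$ has the form $T_u(v,0)$ with $X_u\le E$. For $\tau\in Z_0$ we have $T_u(v\tau,0)=1+(\gamma-1)\tau$. So there are polynomials $z_j\in R[t]$, with $z_1(0)=1$, such that
$$[g,T_u(v\tau,0)]_{j1}=z_j(\tau)\qquad(\tau\in Z_0).\tag{9}$$
The variable $t$ is central and fixed by the involution.

## 5. Local–global principles

**Lemma 7.** *Let $A$ be an invariant ideal such that $S=1+A$ is an Ore set and $R/A$ is standard.*

(a) *Every test group of an element $h\in E'$ contains a set $pRq$ with $p,q\in S$.*

(b) *If $H$ is E-normal with $I=0$ and $h\in[H,E]$, then $sh_{21}=0$ for some $s\in S$.*

*Proof.* (a) By Proposition 6 over $R/A$, we have $h=\gamma g$ with $\gamma\in E$ and $g$ trivial on $V/VA$. The elements $g$ and $h$ have the same test groups, and $g_{ii}\in S$. Apply Lemma 4(b).

(b) By the left Ore condition and Lemma 5(b), each $g\in H$ with $g_{11}\in S$ satisfies $sg_{21}=0$ for some $s\in S$. In particular, $g_{21}\in A$. So the image of $H$ in $U(V/VA)$ contains no nontrivial $t_{21}(x)$. By (P2) it consists of scalars. Hence $h_{11}\in S$ for $h\in[H,E]$, and the first sentence applies to $h$. ∎

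A *cover* of $R$ is a family of invariant ideals $A_\alpha$ with two properties.

* **(C1)** For $z\in1+A_\alpha$ and $b\in R$, there is $p\in1+A_\alpha$ with $bp\in zRbR$. Here $RbR$ is the ideal generated by $b$.
* **(C2)** For every $R$-bimodule $M$ and all choices of $p_\alpha,q_\alpha\in1+A_\alpha$, we have $\sum_\alpha p_\alpha Mq_\alpha=M$.

Condition (C1) implies that $1+A_\alpha$ is an Ore set.

**Proposition 8.** *If $R$ has a cover with all $R/A_\alpha$ standard, then $R$ is standard.*

*Proof.* Lemma 7 and (C2) give (P1) and (P2). It remains to check that the class of such rings is closed under quotients and doubles. For quotients, take the images of the $A_\alpha$.

For a double, put $\hat A_\alpha=\hat R\cap(A_\alpha\times A_\alpha)$. Then $\hat R/\hat A_\alpha$ is a double of $R/A_\alpha$. Embed $R$ diagonally in $\hat R$. Let $z=(z_1,z_2)\in1+\hat A_\alpha$ and $b\in\hat R$. By (C1) in the first coordinate, there are $p\in1+A_\alpha$ and $y\in RbR$ with $bp-zy=(0,c)$. Choose $p'\in1+A_\alpha$ with $cp'\in z_2RcR$. Then $bpp'\in z\hat Rb\hat R$, which proves (C1).

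Taking $b=1$ shows that every element of $1+\hat A_\alpha$ has a right multiple in $1+A_\alpha$. By the involution, it also has a left multiple there. So (C2) for $\hat R$ follows from (C2) for $R$. ∎

A single invariant ideal inside the Jacobson radical is a cover. This gives:

**Corollary 9.** *If $A\subseteq\operatorname{rad}R$ is an invariant ideal and $R/A$ is standard, then $R$ is standard.*

An ideal $A$ is *AR* (right Artin–Rees) if for every right ideal $L$ there is $k$ with $L\cap A^k\subseteq LA$. In a Noetherian ring, ideals generated by central elements are AR [MR, §4.2].

**Lemma 10.**

(a) *Every AR ideal satisfies (C1).*

(b) *Let $C\subseteq Z_0$ be a subring, and let $\mathfrak a_\alpha$ be ideals of $C$ such that every maximal ideal of $C$ contains one of them. Suppose each $\mathfrak a_\alpha$ maps into the radical of $(1+\mathfrak a_\alpha)^{-1}R$. Then the ideals $\mathfrak a_\alpha R$ form a cover.*

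*Proof.* (a) Let $z=1-a$ with $a\in A$, and put $L=\sum_{k\ge0}a^kbR$. Since $a^kb\equiv b$ modulo $zL$, we have $L=bR+zL$. For large $k$, $a^kb\in LA$. Hence $b\in bA+zL$, as required.

(b) Each $z\in1+\mathfrak a_\alpha R$ is invertible in the localization. So $zR\cap Rz$ contains a central element of $1+\mathfrak a_\alpha$. This gives (C1). It also gives (C2), since elements chosen one from each $1+\mathfrak a_\alpha$ generate the unit ideal of $C$. ∎

**Proposition 11.** *A directed union of standard invariant subrings containing $\lambda$ is standard.*

*Proof.* The class of such unions is closed under quotients and doubles.

Take finitely many elements of $\mathcal L$, and let $\delta_k=(v_k,a_k)$ be the $\Delta$-parts of their normal forms. Choose a subring $R_1$ from the union that contains their coordinates, all $a_k$ and all $B(v_k,v_l)$. The module $\sum v_kR_1$, with the form parameter generated by the $\delta_k$, defines an even space $V_1\subseteq V$ over $R_1$. Its group $\mathcal L_1$ contains the given elements.

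Let $G_1\le U$ be generated by the $T_u(\xi)$ with $(u,0),\xi\in\mathcal L_1$. By (3), the restriction map $\rho:G_1\to U(V_1)$ has central kernel. Let $E_1\le E$ be generated by the $T_{e_i}(\xi)$ with $\xi\in\mathcal L_1$.

Given another frame, include all $(e_i',0)$ among the chosen elements and define $E_1'$ in the same way. Proposition 6 gives $\rho E_1=\rho E_1'$. Both groups are perfect by (R2) and (R3), and the kernel is central, so $E_1=E_1'$. Every generator of $E'$ lies in some $E_1'$. Thus $E'\le E$. This proves (P1) and shows that $E$ is normal.

Now let $H$ be E-normal with $I=0$, and let $h\in[H,E]\le H\cap E$. Choose $V_1$ with $h\in E_1$. If $t_{12}(x)c\in H$ with $x\in R_1$ and $c\in\ker\rho$, then taking the commutator with $t_{23}(1)$ gives $x=0$. So (P2) over $R_1$ applies to $\rho(H\cap E_1)$, and $h_{21}=0$. ∎

## 6. The six types are standard

### Exchange rings

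A ring is an *exchange ring* if for each $a$ there is an idempotent $\varepsilon\in Ra$ with $1-\varepsilon\in R(1-a)$. Artinian rings and algebraic algebras over a field are examples. We use two known facts.

* If a finite sum of left ideals $L_k$ in an exchange ring is the whole ring, then there are orthogonal idempotents $\varepsilon_k\in L_k$ with sum 1 [N, Proposition 1.11].
* For an ideal $J$, the ring $R$ is exchange if and only if the non-unital ring $J$ and the ring $R/J$ are exchange and idempotents lift modulo $J$ [A, Theorem 2.2].

A double is a split extension of $R$ by $I$. So exchange rings are closed under quotients and doubles.

*(P1).* Consider a generator $T_u(v,0)$ of $E'$, with $u=e_i'$. By Lemma 2(a), there are finitely many $\gamma_k\in E$ with $\sum_kR(\gamma_ku)_1=R$. Choose idempotents $\varepsilon_k=c_k(\gamma_ku)_1$ with sum 1. By (5), $T_u(v,0)=\prod_kT_{u\varepsilon_k}(v,0)$.

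The vector $w=\gamma_ku\varepsilon_k$ satisfies $w=wc_kw_1$. Applying $t_{31}(-w_3c_k)$ and $t_{-3,1}(-w_{-3}c_k)$ makes it orthogonal to $e_{\pm3}$. By (8), $X_{u\varepsilon_k}\le E$. Hence $E'\le E$.

*(P2).* Let $H$ have $I=0$, let $h\in H$, and suppose $\varepsilon=ch_{21}$ is an idempotent. Conjugating $h$ by $t_{12}((1-h_{11})c)$ gives $h'\in H$ with $h'_{11}\varepsilon=\varepsilon$ and $h'_{21}=h_{21}$. By Lemma 5(a), $\varepsilon=\varepsilon ch_{21}\varepsilon=0$.

So $Rh_{21}$ contains no nonzero idempotent, and the exchange property gives $h_{21}\in\operatorname{rad}R$. This holds for all $h\in H$. By Lemma 3(a) over $R/\operatorname{rad}R$, the entry $h_{11}$ is a unit. Lemma 5(b) with $p=1$ now gives $h_{21}=0$.

### Banach algebras

Consider the $\mathbb Q$-algebras such that, for every $z\in1+tR[t]$, the value $z(1/m)$ is a unit for all large integers $m$. This class contains the Banach algebras and is closed under quotients and doubles.

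Let $T_u(v,0)$ be a generator of $E'$. For large $m$, the element $h=T_u(v/m,0)$ has invertible entries $h_{ii}$. Lemma 4(b) with $S=R^\times$ gives ${}^hE\le E$. Since $T_u(v,0)=h^m$ and the generators are closed under inversion, (P1) follows.

For (P2), use the polynomials (9). Lemma 5(b) gives $z_2(1/m)=0$ for all large $m$. Hence $z_2=0$.

### Rings integral over the centre, and PI rings

**Lemma 12.** *Let $\mathfrak c$ be an ideal of $C=Z_0$ such that $cr$ is integral over $C$ for all $c\in\mathfrak c$ and $r\in R$. If $R/\mathfrak cR$ is standard, then so is $R$.*

*Proof.* Let $\mathfrak a$ be either $\mathfrak c$ or a maximal ideal of $C$ not containing $\mathfrak c$. Put $S=1+\mathfrak a$. In the second case $S$ meets $\mathfrak c$. So in both cases, $mr$ is integral over $S^{-1}C$ for all $m\in\mathfrak a$ and $r\in S^{-1}R$.

Then $m^2r$ satisfies a monic equation whose other coefficients lie in $mS^{-1}C\subseteq\operatorname{rad}S^{-1}C$. Hence $1-m^2r$ is a unit. Thus $m^2$, and therefore the central element $m$, lies in $\operatorname{rad}S^{-1}R$.

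By Lemma 10(b), the ideals $\mathfrak aR$ form a cover. In the second case $R/\mathfrak aR$ is algebraic over the field $C/\mathfrak a$, so it is an exchange ring. Apply Proposition 8. ∎

Taking $\mathfrak c=C$ settles type 2. By Kaplansky's theorem, the primitive quotients of a PI ring are central simple algebras of bounded dimension [MR, §13.3]. So the next lemma settles type 1.

**Lemma 13.** *If every primitive quotient of $R$ is central simple of dimension at most $d^2$, then $R$ is standard.*

*Proof.* We use induction on $d$. The case $d=0$ is the zero ring. By Corollary 9 we may assume $\operatorname{rad}R=0$, so that $R$ is a subdirect product of its primitive quotients.

Put $m=d^2$. There is a multilinear integer polynomial $F(x_1,\dots,x_m;\mathbf y)$, alternating in the $x_i$, whose values on $M_d(k)$ are central and not all zero, for every field $k$. This is Razmyslov's central polynomial [MR, §13.5]. It vanishes on algebras of dimension less than $m$. Hence its values on $R$ are central. Moreover,
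$$\sum_{i=0}^m(-1)^iF(x_0,\dots,\widehat{x_i},\dots,x_m;\mathbf y)\,x_i=0$$
on $R$, since this expression alternates in $m+1$ variables. So every value of $F$ lies in
$$\mathfrak b=\{c\in Z: cR\text{ is contained in a finitely generated $Z$-submodule of }R\}.$$

This is an invariant ideal of $Z$. For $c\in\mathfrak b$, multiplication by $cr$ preserves a finitely generated $Z$-submodule containing 1. So $cr$ is integral over $Z$, and hence over $Z_0$.

Put $\mathfrak c=\mathfrak b\cap Z_0$. For $c\in\mathfrak b$ we have $c^2=(c+\bar c)c-c\bar c\in\mathfrak cR$. So $F$ vanishes on all primitive quotients of $R/\mathfrak cR$, and these have dimension at most $(d-1)^2$. Induction and Lemma 12 finish the proof. ∎

### Noetherian rings

**Proposition 14.** *Let $R$ be Noetherian and let $C\subseteq Z_0$ be a subring. Suppose $R/\mathfrak mR$ is standard for every maximal ideal $\mathfrak m$ of finite index in $C$. Then $R$ is standard.*

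*Proof.* The hypothesis passes to quotients. A double $\hat R$ is a finitely generated $R$-module on each side, so it is Noetherian. The ring $\hat R/\mathfrak m\hat R$ maps onto a double of $R/\mathfrak mR$, with square-zero kernel $(I\cap\mathfrak mR)/\mathfrak mI$. By Corollary 9, the hypothesis passes to doubles.

For $d\ge2$, let $\mathfrak d$ be the ideal of $C$ generated by the Vandermonde determinants $\prod_{k<l}(\tau_k-\tau_l)$, where $\tau_1,\dots,\tau_d\in C$. It has two properties.

(i) *If a polynomial of degree less than $d$, with coefficients in a $C$-module, vanishes on $C$, then $\mathfrak d$ annihilates it.* This is Cramer's rule.

(ii) *Lemma 7 applies to $A=\mathfrak dR$.* Indeed, $A$ is AR, so $1+A$ is an Ore set by Lemma 10(a). Every prime of $C$ containing $\mathfrak d$ has index less than $d$. So the image of $C$ in $R/A$ is zero-dimensional, and each of its maximal ideals $\mathfrak m$ has finite index and becomes nil after inverting $1+\mathfrak m$. Lemma 10(b) and Proposition 8 show that $R/A$ is standard.

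By Lemma 10(a), $1+tR[t]$ and $1+(1-t)R[t]$ are Ore sets in the Noetherian ring $R[t]$. So is the multiplicative set $S$ that they generate.

*(P1).* Let $h=T_u(v,0)$ be a generator of $E'$, and let $D$ be its test group for $i$ and $w$. Extend scalars to $V[t]$, with the form parameter generated by $\Delta$. There
$$h=h_1h_2,\qquad h_1=T_u(vt,0),\quad h_2=T_u(v(1-t),0),$$
and the diagonal entries of $h_1$ and $h_2$ lie in $S$.

By Lemma 4(b), the group $\Gamma=E(V[t])$ is open at every $h_1e_j$. Thus $h_1^{-1}\Gamma h_1$ is open at every $e_j$. By the same lemma it is open at $h_2e_i$. So $\Gamma$ is open at $he_i$. Evaluating at $\tau\in C$, we obtain $p,q\in S$ with
$$N:=\sum_{\tau\in C}p(\tau)Rq(\tau)\subseteq D.$$

Take $d>\deg p+\deg q+1$ and $c\in\mathfrak d$. Let $\psi:R[t]\to(R/N)[t]$ be reduction followed by multiplication by $c$. This map is $C[t]$-linear. By (i) it vanishes on $pRq$, and hence on $pR[t]q$.

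Now let $\pi\in\{t,1-t\}$ and $z\in1+\pi R[t]$. A $C[t]$-linear map $R[t]\to(R/N)[t]$ that vanishes on $zR[t]$ is zero. Indeed, $R[t]=zR[t]+\pi^kR[t]$ for every $k$, while $\bigcap_k\pi^k(R/N)[t]=0$. The same holds with $R[t]z$ in place of $zR[t]$.

Apply this to remove the factors of $p$ and $q$ one at a time, innermost first. We get $\psi=0$. Thus $\mathfrak dR\subseteq D$. By (ii) and Lemma 7(a), $D$ also contains a set $p'Rq'$ with $p',q'\in1+\mathfrak dR$. Hence $D=R$.

*(P2).* Use the polynomials (9). Choose $p\in1+tR[t]$ with $pz_2,pz_3\in R[t]z_1$. By Lemma 5(b), the polynomial $\underline p\,p\,z_2$ vanishes on $C$. For large $d$, it is therefore annihilated by $\mathfrak d$. Since $\underline p\,p$ has constant term 1, we get $\mathfrak dz_2=0$. By (ii) and Lemma 7(b), some element of $1+\mathfrak dR$ annihilates $z_2(1)$ on the left. Hence $z_2(1)=0$. ∎

Let $R$ be of type 5, and let $\mathfrak m$ be a maximal ideal of finite index in $Z_0$. The involution permutes the primes of $Z$ over $\mathfrak m$ transitively, so there are at most two. They are maximal of finite index, because every element of $Z$ is quadratic over $Z_0$. Each primitive ideal of $R$ containing $\mathfrak m$ contains one of them. So $R/\mathfrak mR$ is standard by Lemma 13, and $R$ is standard by Proposition 14.

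### Polycyclic group rings

Let $R=\mathbb Z\Pi$ with $\Pi$ polycyclic-by-finite. We use three classical theorems: $R$ is Noetherian (P. Hall); its simple modules are finite [R]; and its finitely generated modules are residually finite [J].

We first recover the known fact that each simple right module $Y$ is annihilated by an AR ideal of finite index.

Let $\ell$ be the prime with $\ell Y=0$. Choose a polycyclic normal subgroup of finite index in $\Pi$, and let $B_1,\dots,B_s$ be the factors of its derived series. Let $N$ consist of its elements that act trivially on $Y$ and on all $B_k/\ell B_k$. Then $N$ is normal of finite index in $\Pi$. It acts nilpotently on every $B_k/\ell^rB_k$, and hence on every $N$-invariant finite $\ell$-section of $B_k$. So in each finite quotient of $N$, all chief factors of $\ell$-power order are central. Such a finite soluble group has a normal $\ell$-complement.

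Put $A=\ker(R\to\mathbb F_\ell[\Pi/N])$, so that $YA=0$. For a right ideal $L$, the finite module $L/LA$ embeds in a finite quotient $M$ of $R/LA$. Choose $M$ of least order. Then $M$ is an $\ell$-group.

Let $K$ be the normal $\ell$-complement of the image of $N$ in $\operatorname{Aut}M$. Then $M=M^K\oplus[M,K]$ as an $R$-module, and $L/LA\subseteq M^K$. By minimality, $K$ acts trivially. So $N$ acts on $M$ through an $\ell$-group, and $MA^k=0$ for some $k$. This gives $L\cap A^k\subseteq LA$, so $A$ is AR.

The same argument on the left shows that $\bar A$ is AR. An intersection of two AR ideals is AR, since $L\cap(A\cap A')^k\subseteq LAA'$ for large $k$.

Now let $(A_\alpha)$ be the family of all invariant AR ideals of finite index. It is closed under finite intersections. Every maximal right ideal contains a member of the form $A\cap\bar A$. Applying the involution, every maximal left ideal contains a member too. Condition (C1) holds by Lemma 10(a).

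For (C2), put $M_0=\sum p_\alpha Mq_\alpha$ and fix $\beta$. No maximal right ideal contains all $p_\alpha$ with $A_\alpha\subseteq A_\beta$. So finitely many of them generate $R$ as a right ideal. The corresponding $q_\alpha$ lie in the Ore set $1+A_\beta$, and have a common left multiple $s_\beta$ in it. Then $Ms_\beta\subseteq M_0$. The elements $s_\beta$ generate $R$ as a left ideal, so $M_0=M$.

The quotients $R/A_\alpha$ are finite, hence exchange rings. By Proposition 8, $R$ is standard.

## 7. Proof of the theorem

By §6, Corollary 9 and Proposition 11, the ring $R$ is standard. We first extend Proposition 6 to an arbitrary space $V$.

The space $V^{ev}$ is even and has the same odd form ideals as $V$. Let $\rho:U(V)\to U(V^{ev})$ be restriction, and let $G$ be the normal subgroup of $U(V)$ generated by all transvections. By (3), $K=G\cap\ker\rho$ is central in $G$. Since $\rho E'=\rho E$ and both groups are perfect, $E'=E$.

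Let $H$ be E-normal, and let $(I,\Omega)$ be the level of $\rho H$. Proposition 6 gives $[H,E]K=E(I,\Omega)K$. As $K$ is central in $G$, taking commutators with $E$ gives
$$[[H,E],E]=[E(I,\Omega),E]=E(I,\Omega).$$
Since $E$ is normal and perfect, the three subgroups lemma now yields
$$[H,E]=E(I,\Omega).\tag{10}$$
By Lemma 1, $(I,\Omega)$ is the level of $H$.

Each $h\in H$ normalizes $[H,E]=E(I,\Omega)$. Hence ${}^hU(I,\Omega)=U(I,\Omega')$ contains $E(I,\Omega)$, and so $\Omega\le\Omega'$. Thus ${}^hU(I,\Omega)\ge U(I,\Omega)$. The same holds for $h^{-1}$, so $h$ normalizes $U(I,\Omega)$. Together with (10), this proves
$$E(I,\Omega)\le H\le CU(I,\Omega).$$

Conversely, $CU(I,\Omega)$ is E-normal, and it has level $(I,\Omega)$ by Lemma 1. So (10) gives $[CU(I,\Omega),E]=E(I,\Omega)$. Every subgroup $H$ between $E(I,\Omega)$ and $CU(I,\Omega)$ therefore satisfies $[H,E]=E(I,\Omega)\le H$. It is thus E-normal of level $(I,\Omega)$, which also proves uniqueness. ∎

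**Limits of the result.** The bound $n\ge3$ cannot be lowered in general, as $A_6\lhd S_6\cong\operatorname{Sp}_4(\mathbb F_2)$ shows. Some hypothesis on $R$ is necessary: general linear groups are among our groups, and their elementary subgroups need not be normal [Ge]. I do not know whether the theorem holds for every Noetherian ring. Proposition 14 reduces the question of whether all Noetherian rings are standard to algebras over finite fields.
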